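\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bf}{\thesubsection.}{3pt}{}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Universality of the fragmentation metrics on the space of equators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
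\maketitle

\begin{abstract}
Jia and Webb proved that the space of equators of the unit-area sphere has infinite diameter for the fragmentation metric defined by disks of area at most $A$. We show that, for $A<\frac12$, it contains a quasi-isometric copy of every separable metric space. The copy can be placed in an arbitrarily small Hofer ball, and can be made bounded for the fragmentation metric of any prescribed larger area. For $A\geq\frac12$ we obtain the same conclusions for the infinite Hamming cube. In particular, no two of the fragmentation metrics are coarsely equivalent. The proofs use a new family of quasimorphisms, obtained by averaging over a marked point, together with a planar cancellation argument in the balanced curve graph.
\end{abstract}

\noindent{\it Keywords}: Fragmentation norm, Hamiltonian diffeomorphisms, quasimorphisms, quasi-isometric embeddings

\tableofcontents

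\section{Introduction}

Throughout, $S^2$ carries an area form $\omega$ of total area $1$, and $\E$ is the set of \emph{equators}, that is, smooth simple closed curves which bisect the area. The group $\Ham(S^2)$ is transitive on $\E$. Hence a conjugation-invariant norm on the group induces a distance on $\E$, the infimal norm of a map taking one equator to the other.

Two choices concern us. For $0<A<1$, the \emph{fragmentation norm} $|f|_A$ is the least number of factors needed to write $f$ as a product of Hamiltonian diffeomorphisms, each supported in a disk of area at most $A$. The \emph{Hofer norm} $|f|_H$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the Hamiltonians generating $f$. We write $d_A$ and $d_H$ for the induced metrics on $\E$.

Jia and Webb \cite[Theorem~1.1]{JW} proved that $(\E,d_A)$ has infinite diameter for every $A$. When the disks are displaceable, we determine which metric spaces it contains at large scale.

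\begin{theorem}\label{thm:main}
For every $0<A<\frac12$, every separable metric space embeds quasi-isometrically in $(\E,d_A)$.
\end{theorem}

The class of spaces is optimal. The group $\Ham(S^2)$ is separable in the $C^0$-topology, and $|\cdot|_A$ is bounded near the identity (Theorem~\ref{thm:EPP}), so $\E$ lies within bounded $d_A$-distance of a countable subset. Thus, for $A<\frac12$, a metric space embeds quasi-isometrically in $(\E,d_A)$ if and only if it is quasi-isometric to a separable one. This applies to every finitely generated group, every separable Banach space, and $\Ham(S^2)$ itself with any of the norms above. By a theorem of Kalton on $c_0$ \cite{Ka}, it also follows that $(\E,d_A)$ has no coarse embedding in a reflexive Banach space.

We prove a more precise statement, in which the embedding collapses at a prescribed area.

\begin{theorem}\label{thm:threshold}
Let $0<B\leq\frac12$, let $\eta>0$, and let $Y$ be a separable metric space. There is a map $\Phi\colon Y\to\E$ which is a quasi-isometric embedding into $(\E,d_A)$ for every $A<B$, and whose image has $d_B$-diameter at most $4$ and Hofer diameter at most $\eta$.
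\end{theorem}

For large disks we embed a smaller space. The \emph{Hamming cube} is the set of finite subsets of $\N$, with distance $|S\triangle S'|$. It contains $\Z^n$ with its word metric, isometrically, for every $n$.

\begin{theorem}\label{thm:cube}
Let $\frac12\leq A<B<1$ and $\eta>0$. The Hamming cube has a bi-Lipschitz embedding in $(\E,d_A)$ whose image has $d_B$-diameter $1$ and Hofer diameter at most $\eta$.
\end{theorem}

Together, the last two theorems strengthen the theorem of Jia and Webb over its whole range.

\begin{corollary}\label{cor}
For all $0<A<B<1$ and $\eta>0$, some set of equators of $d_B$-diameter at most $4$ and Hofer diameter at most $\eta$ contains $d_A$-quasi-flats of every dimension, with uniform constants. In particular, $d_A$ is not bounded above by any non-decreasing function of $d_B+d_H$.
\end{corollary}

We do not know whether Theorem~\ref{thm:main} holds for $A\geq\frac12$; see the question at the end of the paper.

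We now discuss earlier work. Fragmentation norms were studied by Burago, Ivanov and Polterovich \cite{BIP}. For the sphere and $A<\frac12$, their unboundedness is due to Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS}. Kawasaki and Orita \cite{KO} gave bi-Lipschitz embeddings of $\R^n$ for fragmentation norms on certain Hamiltonian groups. In general, $n$ independent quasimorphisms give an $n$-dimensional quasi-flat in a bi-invariant word metric \cite{BGKM}. That argument can be applied to the quasimorphisms of \cite{JW}, but its constants depend on $n$.

For the Hofer metric, flats of every dimension in $\Ham(S^2)$ were found in \cite{CGHS,PS23}. Polterovich and Shelukhin \cite{PS26} recently proved the equator conjecture, which says that $(\E,d_H)$ has infinite diameter. They also embedded the free group of rank two, with its bi-invariant word metric, in $\Ham(S^2)$ with the Hofer metric. The $L^p$ analogue of the conjecture is due to Brandenbursky and Shelukhin \cite{BS}. Our embeddings have small Hofer diameter, so Hofer-Lipschitz invariants cannot detect them, and we use no Floer theory.

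The source of universality in Theorem~\ref{thm:main} is the following subgroup.

\begin{theorem}\label{thm:lattice}
There is a universal constant $C$ such that, for every $0<A<\frac12$, there is a homomorphism $x\mapsto F^x$ from $\bigoplus_\N\Z$ to the stabiliser of an equator with
\[
C^{-1}\|x\|_\infty\leq |F^x|_A\leq C\|x\|_\infty .
\]
\end{theorem}

\subsection*{Method and outline of the proofs.}
Our main tool is the balanced curve graph of \cite{JW}, whose hyperbolicity we take from that paper.

In Section~\ref{sec:uniform} we construct quasimorphisms which take a definite value on maps supported in arbitrarily thin equatorial annuli, with defect independent of the width. The construction is a variant of that of Bestvina and Fujiwara \cite{BF}. We tell axes apart by varying the balancing parameter, an idea from \cite{JW}.

In Section~\ref{sec:average} we prove Theorem~\ref{thm:lattice}. If we insert extra area at a marked point, a circle of latitude becomes an equator. Averaging over the marked point, in the manner of Gambaudo and Ghys \cite{GG}, then gives one quasimorphism for each latitude. Disjoint parallel annuli also underlie the sup-norm flats of \cite{PS23}, and those of Dickmann and Shapiro \cite{DS} in subgraphs of fine curve graphs.

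The resulting subgroup fixes an equator, so its orbits in $\E$ are bounded. Khanevsky's method \cite{Kh} of using quasimorphisms that vanish on stabilisers, which is followed in \cite{JW}, therefore cannot see it. In Section~\ref{sec:split} we show that a stabiliser element of large norm nevertheless moves suitable distant equators far. The argument uses planar diagrams, in the spirit of Ol'shanskii \cite{Ol} and of the cancellation norm of \cite{BGKM}. It also needs a weak properness property of the action. Choi and Hensel--Le Roux found a similar property for fine curve graphs; see the account in \cite{JL}.

In Section~\ref{sec:proofs} we glue the bounded pieces along dyadic scales, a standard device in embedding theory (compare \cite{BL}), and prove the remaining theorems.

\section{Preliminaries}

\subsection{Conventions.}
We write $G=\Ham(S^2)$; this is the group of all diffeomorphisms preserving $\omega$. Off the poles we use coordinates $(\theta,z)\in\R/\Z\times(0,1)$ with $\omega=d\theta\wedge dz$, and we put $\alpha=\{z=\frac12\}$. By conjugation invariance,
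\begin{equation}\label{eq:quotient}
d_A(f\alpha,g\alpha)=\min_{s\in\stab(\alpha)}|s\,g^{-1}f|_A .
\end{equation}
Disks are closed and smoothly embedded. A map is \emph{supported in} a set if its support lies in the interior. By Moser's theorem, an $\omega$-preserving embedding into $S^2$ of a disk in $S^2$ extends to an element of $G$.

A \emph{twist} in a disk $U$ is the time-one map of an autonomous Hamiltonian supported in $U$ whose oscillation is at most $\area(U)$. Its Hofer norm is at most $\area(U)$. A Dehn twist of either sign, in an arbitrarily thin collar of $\partial U$, can be realised as a twist. Indeed, identify $U$ with a round disk, and take a function of the enclosed area whose slope is $\pm1$ off the collar and passes monotonically to $0$ across it.

\begin{theorem}[Entov--Polterovich--Py {\cite[Theorem~3.1 of the arXiv version]{EPP}}]\label{thm:EPP}
For each $A>0$, the norm $|\cdot|_A$ is bounded on some $C^0$-neighbourhood of the identity in $G$.
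\end{theorem}

\subsection{Hyperbolic graphs.}
Let $X$ be a connected graph with metric $\rho$ and Gromov product $(x|y)_o$. We assume that it is $\delta$-hyperbolic, so $(x|y)_o\geq\min\{(x|w)_o,(w|y)_o\}-\delta$. A \emph{path} is a sequence of vertices indexed by an interval of integers, and its length is its number of steps. It is a \emph{$K$-quasi-geodesic} if $|i-j|/K-K\leq\rho(x_i,x_j)\leq K|i-j|+K$.

A path $\sigma$ \emph{$r$-follows} a path $\tau$ if there is a non-decreasing map from the indices of $\tau$ to those of $\sigma$ which moves each vertex by at most $r$. This relation is transitive, with the constants adding. We use the following standard facts \cite{BH,GH}. All constants may depend on $\delta$.

\begin{itemize}
\item[(H1)] Given $K$, there is $r$ such that $K$-quasi-geodesics with the same initial and terminal vertices $r$-follow each other.
\item[(H2)] Given $E$, there are $K$ and $L_0$ such that a concatenation of geodesics of length at least $L_0$, with Gromov product at most $E$ at each corner, is a $K$-quasi-geodesic.
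\item[(H3)] Given $K$, there is $r$ with the following property. If $p,p'$ are closest points to $x,x'$ on a $K$-quasi-geodesic, and $\rho(p,p')>r$, then a geodesic $[x,x']$ $r$-follows the subpath running from $p$ to $p'$.
\end{itemize}

\begin{lemma}\label{lem:polygon}
Given $K$, there is $r$ with the following property. Suppose that a closed path is a concatenation of at most $m$ $K$-quasi-geodesics, called sides. If a side $\sigma$ has length $l>mr$, then another side $r$-follows the reverse of a subpath of $\sigma$ of length at least $l/m$.
\end{lemma}

\begin{proof}
Project the corners to closest points on $\sigma$, sending the ends of $\sigma$ to themselves. Along the other sides the projection travels from the end of $\sigma$ back to its beginning. So along one of them its index drops by at least $l/m$. Apply (H3) and (H1).
\end{proof}

\subsection{Quasimorphisms.}
Let a group act on a set. A \emph{quasi-cocycle of defect at most $D$} is an invariant antisymmetric real function $q$ of two points such that
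\[
|q(x,y)+q(y,w)+q(w,x)|\leq D .
\]
Then $g\mapsto q(x,gx)$ is a quasimorphism of defect at most $D$. Its homogenisation
\[
\bar q(g)=\lim_{n\to\infty}q(x,g^nx)/n
\]
does not depend on $x$, lies within $D$ of $q(x,gx)$, and has defect at most $4D$. It is conjugation invariant and additive on commuting elements. It vanishes on every element that fixes a point. Hence
\begin{equation}\label{eq:qm}
|\bar q(h_1\cdots h_n)|\leq 4D(n-1)\quad\text{if $n\geq1$ and each $h_i$ fixes a point.}
\end{equation}

\subsection{The balanced curve graph.}
Let $0<\varepsilon\leq\frac12$. The graph $X_\varepsilon=\mathcal C^\dagger_\varepsilon(S^2)$ of \cite{JW} has a vertex for each smooth simple closed curve whose two sides have area at least $\varepsilon$. Edges join curves which are disjoint or cross transversely in exactly two points. Its metric $\rho_\varepsilon$ is $G$-invariant. For $\varepsilon'<\varepsilon$ we have $X_\varepsilon\subset X_{\varepsilon'}$ and $\rho_{\varepsilon'}\leq\rho_\varepsilon$.

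\begin{theorem}[Jia--Webb {\cite[Theorem~3.2 and Lemmas~3.5, 3.7, 3.8]{JW}}]\label{thm:JW}
The graph $X_\varepsilon$ is connected and hyperbolic. Let $W\subset S^2$ be a connected subsurface with at least four complementary disks $H$, each satisfying $\area(H)+\area(W)<\varepsilon$. Suppose that $f\in G$ preserves $W$ and has asymptotic translation length $\tau$ on the curve graph of $W$. Then $\rho_\varepsilon(x,f^nx)\geq\tau|n|/4$ for every vertex $x$ and every $n\in\Z$.
\end{theorem}

The last assertion is the $4$-Lipschitz property of the subsurface projection to $W$. If $f|_W$ is pseudo-Anosov then $\tau>0$, by Masur and Minsky \cite{MM}.

\section{Quasimorphisms with uniform defect}\label{sec:uniform}

Fix $0<\varepsilon\leq\frac12$ and an integer $k\geq3$. Put
\[
\mu(t)=t+\frac{1-2t}{2k}.
\]
This function is increasing, and $\mu(\frac12)=\frac12$. In this section, \emph{uniform} means depending only on $\varepsilon$ and $k$.

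\begin{proposition}\label{prop:uniform}
There are uniform integers $M,D\geq1$ with the following property. Let $t\geq1/k$ satisfy $\mu(t)<\varepsilon$, and let $\eta_0,\eta_1,\ldots>0$. Then there are $g_0,g_1,\ldots\in G$ such that:
\begin{enumerate}
\item $g_j$ is a product of $M$ twists, in disks of area at most $\eta_j$ contained in the annulus $\{t<z<1-t\}$;
\item for every choice of signs $e_j=\pm1$, there is a quasi-cocycle $q$ on the vertices of $X_\varepsilon$, of defect at most $D$, with $|q|\leq\rho_\varepsilon$ and $e_j\bar q(g_j)\geq\frac12$ for all $j$.
\end{enumerate}
\end{proposition}

\subsection{Spirals.}
Choose $t<t_0<t_1<\cdots$ with $\mu(t_i)<\varepsilon$ for all $i$, and choose $\varepsilon_i$ with $\mu(t_i)<\varepsilon_i<\mu(t_{i+1})$.

\begin{lemma}\label{lem:spiral}
There are a uniform $\tau>0$ and elements $a_i\in G$ such that, for all $n\in\Z$,
\begin{gather}
\tau|n|/4\leq\rho_{\varepsilon_i}(\alpha,a_i^n\alpha)\leq\rho_\varepsilon(\alpha,a_i^n\alpha)\leq4|n|,\label{eq:lox}\\
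\rho_{\varepsilon_j}(\alpha,a_i^n\alpha)\leq2\quad\text{for }j<i.\label{eq:ell}
\end{gather}
Each $a_i$ is a product of two twists, in disks of arbitrarily small area contained in $\{t<z<1-t\}$.
\end{lemma}

\begin{proof}
Put $w=(1-2t_i)/k$. Take the spiral $\{(s,t_i+ws):0\leq s\leq k\}$ and the meridian segment $\{0\}\times[t_i,1-t_i]$, and prolong both slightly at each end. The two arcs cross transversely in $k+1$ points. Their complement consists of two polar regions of area $\mu(t_i)$ and $k-1$ regions of area $w<\mu(t_i)$. The southern polar region lies below $\alpha$, and each arc crosses $\alpha$ once.

Let $U,U'$ be thin disk neighbourhoods of the two arcs. Let $W$ be a thin regular neighbourhood of $U\cup U'$, with a small hole removed around each of the four endpoints. The complementary regions of $\partial U\cup\partial U'$ in $W$ are quadrilaterals and peripheral annuli. So these two curves are in minimal position and fill $W$.

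Let $T$ and $T'$ be twists in $U$ and $U'$ which are Dehn twists of opposite signs in thin collars of the boundaries. Put $a_i=TT'$. By Thurston's construction \cite[Chapter~14]{FM}, $a_i$ is pseudo-Anosov on $W$. The topological type of $(W,\partial U,\partial U')$ depends only on $k$, and hence so does the translation length $\tau>0$.

If $W$ is thin enough, Theorem~\ref{thm:JW} applies with the parameter $\varepsilon_i$. This gives the first inequality in \eqref{eq:lox}. For the last one, enlarge $U$ to a disk of area $\frac12$ which still meets $\alpha$ in one arc. Its boundary is adjacent to $\alpha$ and fixed by $T$. So $T$ moves $\alpha$ by at most $2$, and the same holds for $T'$.

Finally, if $i\geq1$ and $W$ is thin enough, its southern hole has area between $\varepsilon_{i-1}$ and $\frac12$. For $j<i$, the boundary of this hole is a vertex of $X_{\varepsilon_j}$ which is fixed by $a_i$ and disjoint from $\alpha$. This gives \eqref{eq:ell}.
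\end{proof}

\subsection{Colours.}
We now work in $X_\varepsilon$ and write $\rho=\rho_\varepsilon$. A geodesic has \emph{colour $i$} if it is a $G$-translate of a geodesic $[\alpha,a_i^n\alpha]$ for some $n$.

\begin{lemma}\label{lem:colour}
For each $r$ there is $R$, depending only on $r,\varepsilon,k$, with the following property. If $x,y$ lie on a geodesic of one colour, and both are within $r$ of a geodesic of another colour, then $\rho(x,y)\leq R$.
\end{lemma}

\begin{proof}
Call the colours $j<i$. By \eqref{eq:lox} and (H1), both points lie within some $r'=r'(r,\varepsilon,k)$ of a translate of the orbit $\langle a_i\rangle\alpha$, and also of a translate of $\langle a_j\rangle\alpha$. The first fact and \eqref{eq:ell} give $\rho_{\varepsilon_j}(x,y)\leq2r'+2$. By \eqref{eq:lox}, the nearby points of the second orbit then differ by a bounded power of $a_j$. This bounds $\rho(x,y)$.
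\end{proof}

For a large uniform integer $L$, to be fixed below, put
\[
g_j=a_{3j}^L\,a_{3j+1}^L\,a_{3j+2}^L .
\]
The first part of Proposition~\ref{prop:uniform} then holds with $M=6L$. Let $\gamma_j$ be a $g_j$-invariant broken geodesic with successive corners $\ldots,\alpha,\ a_{3j}^L\alpha,\ a_{3j}^La_{3j+1}^L\alpha,\ g_j\alpha,\ldots$. Its sides have length at least $\tau L/4$, and have colours $3j,3j+1,3j+2$ in cyclic order. Lemma~\ref{lem:colour} bounds the Gromov products at its corners. By (H2), for large $L$ it is a $K$-quasi-geodesic, where $K$ is uniform and independent of $L$.

\begin{lemma}\label{lem:chiral}
Given $r$, the following holds once $L$ is large in terms of $r,\varepsilon,k$. Let $\gamma$ be a translate of $\gamma_{j'}$ or of its reverse. If $\gamma$ $r$-follows the union of two consecutive sides of $\gamma_j$, then $j'=j$ and $\gamma$ is not reversed.
\end{lemma}

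\begin{proof}
Let the two sides have colours $c_1,c_2$ in this order. Let $\sigma_1,\sigma_2$ be their subsegments of length $2R+2$ next to the common corner, with $R$ from Lemma~\ref{lem:colour}. The part of $\gamma$ which follows $\sigma_1\sigma_2$ has length bounded independently of $L$. So it lies in two consecutive sides $\tau_1,\tau_2$ of $\gamma$. An initial part of $\sigma_1\sigma_2$ is matched with $\tau_1$, and the rest with $\tau_2$.

Suppose that $\tau_1$ does not have colour $c_1$. Then the initial part has length at most $R$. So $\tau_2$ follows segments longer than $R$ of both $\sigma_1$ and $\sigma_2$, contradicting Lemma~\ref{lem:colour}. Thus $\tau_1$ has colour $c_1$, and symmetrically $\tau_2$ has colour $c_2$. This ordered pair of colours determines $j'$ and the orientation.
\end{proof}

\subsection{Shortcuts.}
It remains to construct the quasi-cocycles.

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
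Let $r$ be the sum of the constants in (H1) and (H3) for $K$. Fix $L$ so that Lemma~\ref{lem:chiral} applies, and so that every subpath of $\gamma_j$ containing a full side has endpoints more than $2r+1$ apart.

Fix the signs $e_j$. A \emph{step} is either an edge of $X_\varepsilon$, traversed in either direction, or a directed jump from $h\alpha$ to $hg_j^{e_j}\alpha$, for any $h\in G$ and any $j$. Let $\lambda(x,y)$ be the least number of steps leading from $x$ to $y$. This function is $G$-invariant, satisfies the triangle inequality, and has
\[
\rho/(12L)\leq\lambda\leq\rho .
\]
So shortest sequences of steps are uniform quasi-geodesics. By (H1), if $o$ is uniformly close to $[x,y]$, then $\lambda(x,y)$ differs from $\lambda(x,o)+\lambda(o,y)$ by a uniform amount. Taking for $o$ a centre of a geodesic triangle shows that
\[
q(x,y)=\lambda(y,x)-\lambda(x,y)
\]
is a quasi-cocycle of uniform defect. Also $|q|\leq\rho$.

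Fix $j$ with $e_j=1$. Number the sides of $\gamma_j$ by $\Z$, and let $\pi(x)$ be the number of a side containing a closest point to $x$. We claim that a step lowers $\pi$ by at most $2$. Suppose that a step from $x$ to $y$ has $\pi(y)\leq\pi(x)-3$. By (H3), $[y,x]$ follows two consecutive sides of $\gamma_j$. Hence the step is not an edge, and it is a jump associated with some $g_{j'}$. By (H1), a translate of $\gamma_{j'}$ with orientation $-e_{j'}$ then $r$-follows these two sides. Lemma~\ref{lem:chiral} gives $j'=j$ and $e_j=-1$, a contradiction.

Therefore $\lambda(g_j^n\alpha,\alpha)\geq\frac32n-O(1)$, whereas $\lambda(\alpha,g_j^n\alpha)\leq n$. So $\bar q(g_j)\geq\frac12$. If $e_j=-1$, the same argument shows that a step raises $\pi$ by at most $2$, and so $\bar q(g_j)\leq-\frac12$.
\end{proof}

\begin{remark}
If $\eta_j\to0$ then $|g_j|_H\to0$. So $\bar q$ vanishes on the stabilisers of all $\varepsilon$-balanced curves and is not Hofer-continuous. Jia and Webb ask whether their quasimorphisms, each of which counts copies of a single path, are Hofer-Lipschitz. Ours use infinitely many paths, so this does not decide their question.
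\end{remark}

\section{Averaging over a marked point}\label{sec:average}

In this section and the next, $M$ and $D$ are the constants of Proposition~\ref{prop:uniform} for $\varepsilon=\frac12$ and $k=3$. With these parameters, the proposition applies to every $t\in[\frac13,\frac12)$.

\subsection{A quasimorphism for each latitude.}
Let $q$ be a quasi-cocycle on $\E$ of defect at most $D$. Fix $0<b<\frac12$ and put $\kappa=1/(2-2b)<1$. A \emph{chart at $p\in S^2$} is a smooth embedding $\iota\colon S^2\setminus\{p\}\to S^2$ with $\iota^*\omega=\kappa\omega$. For example,
\[
\iota_b(\theta,z)=(\theta,\,1-\kappa(1-z))
\]
is a chart at the south pole which takes $\{z=b\}$ to $\alpha$. Precomposing with elements of $G$ gives charts at all points.

Let $\mathcal D_p$ be the set of disks of area $1-b$ which miss $p$. A chart at $p$ takes their boundaries to equators. For $V,V'\in\mathcal D_p$ define
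\[
q_p(V,V')=q\bigl(\iota(\partial V),\iota(\partial V')\bigr).
\]
On a disk which contains $V\cup V'$ and misses $p$, any two charts differ by an element of $G$. So $q_p$ does not depend on $\iota$, and $q_{gp}(gV,gV')=q_p(V,V')$ for $g\in G$. Applying this to maps supported off $V\cup V'$ shows that $p\mapsto q_p(V,V')$ is locally constant on $S^2\setminus(V\cup V')$.

A \emph{section} $\mathbf V$ is a choice of $V_p\in\mathcal D_p$ for every $p$, taking finitely many values, such that each set $\{p:V_p=V\}$ is Borel and has closure disjoint from $V$. Sections exist by compactness, and $G$ acts on them by $(g\mathbf V)_p=g(V_{g^{-1}p})$. For two sections, local constancy and compactness show that $p\mapsto q_p(V_p,V'_p)$ is a Borel function with finitely many values. Since $G$ preserves area,
\[
Q(\mathbf V,\mathbf V')=\int_{S^2}q_p(V_p,V'_p)\,\omega
\]
is a quasi-cocycle on the set of sections, of defect at most $D$. We write $\varphi_{q,b}=\bar Q$.

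\begin{lemma}\label{lem:section}
A map supported in a disk of area less than $b$ fixes a section. Consequently $|\varphi_{q,b}(f)|\leq4D|f|_A$ for all $A<b$ and $f\in G$.
\end{lemma}

\begin{proof}
Let $U$ be the disk. Its complement is an open disk of area greater than $1-b$. So for every $p$ some member of $\mathcal D_p$ is disjoint from $U$. By compactness, there is a section which is constant on $U$ and all of whose values are disjoint from $U$. This section is fixed. The inequality follows from \eqref{eq:qm}.
\end{proof}

\begin{lemma}\label{lem:value}
Let $N=\{s<z<s'\}$, where $0<s<s'<\frac12$ and $\area(N)<b$. Let $f$ be a product of $M$ twists in disks contained in $N$, and let $\hat f\in G$ be $\iota_bf\iota_b^{-1}$ extended by the identity. Then
\[
|\varphi_{q,b}(f)-s\,\bar q(\hat f)|\leq4MD\,\area(N).
\]
Moreover, $\bar q(\hat f)=0$ unless $s<b<s'$.
\end{lemma}

\begin{proof}
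Write $Q=Q'+Q''$, where the two terms are the integrals over $N$ and over its complement. Both are quasi-cocycles for the group of maps supported in $N$, and $Q'$ has defect at most $D\,\area(N)$. By Lemma~\ref{lem:section} and \eqref{eq:qm}, $|\overline{Q'}(f)|\leq4MD\,\area(N)$.

Let $p\notin N$, and let $\iota$ be a chart at $p$. As $f$ is the identity near $p$, the map $\iota f\iota^{-1}$ extends by the identity to some $f_p\in G$. The integrand of $Q''(\mathbf V,f^n\mathbf V)$ at $p$ is $q_p(V_p,f^nV_p)$, which lies within $D$ of $n\bar q(f_p)$.

If $z(p)\geq s'$, the support of $f$ lies in a disk of area less than $\frac12$ which misses $p$. Enlarging it gives an $f$-invariant member of $\mathcal D_p$, so $\bar q(f_p)=0$. If $z(p)\leq s$, choose $h\in G$ which takes $p$ to the south pole and has support disjoint from that of $f$. For the chart $\iota_bh$ we get $f_p=\hat f$. Hence $\overline{Q''}(f)=s\,\bar q(\hat f)$.

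Finally, if $b\notin(s,s')$ then $\hat f$ fixes $\alpha$.
\end{proof}

\subsection{The sup-norm lattice.}
We now use infinitely many latitudes at once.

\begin{proposition}\label{prop:lattice}
Let $0<B\leq\frac12$ and $\eta_0,\eta_1,\ldots>0$. There are $f_0,f_1,\ldots\in G$, with pairwise disjoint supports in $\{z<B\}$ and with $|f_j|_H\leq\eta_j$, such that the following holds. For every $A<B$ there is a finite set $J_A\subset\N$ for which
\[
\frac{B}{32D}\|x\|_\infty\leq\Bigl|\prod_jf_j^{x_j}\Bigr|_A\leq M\|x\|_\infty
\]
whenever $x\in\bigoplus_\N\Z$ vanishes on $J_A$.
\end{proposition}

\begin{proof}
Choose $b_j>B/2$ increasing strictly to $B$. Choose disjoint annuli $N_j=\{|z-b_j|<w_j\}$ in $\{B/2<z<B\}$ with
\[
M\,\area(N_j)\leq\eta_j,\qquad \sum_j\area(N_j)\leq\frac{B}{32MD}.
\]
Apply Proposition~\ref{prop:uniform} to the equatorial annulus $\iota_{b_j}(N_j)$. It gives a product $\hat f_j$ of $M$ twists in that annulus, and a quasi-cocycle $q_j$ on $\E$ of defect at most $D$, with $\bar q_j(\hat f_j)\geq\frac12$. Let $f_j$ be $\iota_{b_j}^{-1}\hat f_j\iota_{b_j}$, extended over the south pole. A chart rescales areas and Hamiltonians by the same factor. So $f_j$ is a product of $M$ twists in disks in $N_j$, and $|f_j|_H\leq\eta_j$.

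Given $A<B$, choose a finite $J_A$ such that $b_j>A$ for $j\notin J_A$, and $\sum_{j\notin J_A}\area(N_j)<A$. Let $x\neq0$ vanish on $J_A$, and put $F=\prod_jf_j^{x_j}$.

Performing the twists in the different annuli simultaneously, we write $F$ as a product of $M\|x\|_\infty$ maps. Each is supported in a finite disjoint union of disks of total area less than $A$. Joining these disks by thin bands gives a single disk of area at most $A$. This proves the upper bound.

For the lower bound, choose $j$ with $|x_j|=\|x\|_\infty$ and put $\varphi=\varphi_{q_j,b_j}$. The $f_i$ commute, so $\varphi(F)=\sum_ix_i\varphi(f_i)$. By Lemma~\ref{lem:value},
\[
|\varphi(F)|\geq\|x\|_\infty\Bigl(\frac B2\cdot\frac12-4MD\sum_i\area(N_i)\Bigr)\geq\frac B8\|x\|_\infty .
\]
Since $b_j>A$, Lemma~\ref{lem:section} gives $|\varphi(F)|\leq4D|F|_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Take $B=\frac12$ in Proposition~\ref{prop:lattice} and discard the $f_j$ with $j\in J_A$. All the $f_j$ fix $\alpha$.
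\end{proof}

\section{From the group to the space of equators}\label{sec:split}

We now work in $X_{1/2}$, whose vertex set is $\E$. Write $\rho$ for its metric and $\|g\|=\rho(\alpha,g\alpha)$. Fix $0<A_0<\frac12$. Our goal is the following statement, which says that a stabiliser element cannot be cancelled cheaply from far away.

\begin{proposition}\label{prop:split}
There are $u\in G$ and $C\geq1$, depending only on $A_0$, with the following property. For all $n_0$ and $\Lambda$ there is $L\in\N$ such that, whenever $A_0\leq A<\frac12$, $\|P\|\leq\Lambda$ and $F\in\stab(\alpha)$, we have
\[
|Pu^{-L}Fu^L|_A\leq n_0\quad\Longrightarrow\quad |F|_A\leq C\bigl(|Pu^{-L}Fu^L|_A+1\bigr).
\]
\end{proposition}

\subsection{A bounded coarse stabiliser.}
We first find two equators which can be coarsely fixed only by maps of bounded norm.

\begin{lemma}\label{lem:rigid}
For every $r$ there is $v\in G$ with $\|v\|>r/2$ such that $|\cdot|_{A_0}$ is bounded on
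\[
\{h\in G:\ \rho(\alpha,h\alpha)\leq r,\ \rho(v\alpha,hv\alpha)\leq r\}.
\]
\end{lemma}

\begin{proof}
Consider the quotient of $\R^2$ by the maps $\xi\mapsto\pm\xi+m$, $m\in\Z^2$, with twice the Euclidean area form. It is a sphere of area $1$ with four cone points. At each cone point, doubling the angle and dividing the radius by $\sqrt2$ gives an area-preserving chart. By Moser's theorem we may identify the quotient with $(S^2,\omega)$. Let $\Pi\colon\R^2\to S^2$ be the projection, and give $S^2$ the quotient metric $\mathrm{dist}$.

The matrix $S=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has eigenvalues $\zeta>1$ and $\zeta^{-1}$, with orthogonal eigendirections. The \emph{width} and \emph{height} of a planar set will be the diameters of its projections to the expanding and contracting directions. There is a constant $a$ such that every rectangle with sides in these directions, of Euclidean area at least $a$, meets $\Z^2$. Indeed, a power of $S$ makes the ratio of its sides bounded.

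For $n\in\Z$, the curve $\beta_n=\Pi(S^n(\R\times\{\frac14\}))$ misses the cone points and is an equator. Let $n>0$ and $Z=\zeta^n$. Call $E\subset S^2$ \emph{$K$-flat} if $\Pi^{-1}(E)$ contains an arc of width at least $Z/K$ and height at most $K/Z$. Each side of $\beta_0$ contains the image of a short segment in the expanding direction. So both sides of $\beta_n$ are $K$-flat for some $K$ independent of $n$. Put $K_1=(1+2a)K$. We make two observations about any $K$-flat set $E$.

\smallskip
(a) \emph{An arc in $\R^2\setminus\Pi^{-1}(E)$ of width at most $Z/(2K)$ has height at most $K_1/Z$.} Suppose not. Consider the translations which make the arc witnessing flatness span the whole width of the given arc, while staying within its range of heights. They form a rectangle with sides at least $Z/(2K)$ and $2aK/Z$. So one of them lies in $\Z^2$. The translated arc lies in $\Pi^{-1}(E)$ and meets the given arc, a contradiction.

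\smallskip
(b) \emph{A connected open set $E'$ of area at least $\frac14$ which is disjoint from $E$ is $16K_1$-flat.} A component of $\Pi^{-1}(E')$ maps onto $E'$, so it has Euclidean area at least $\frac18$. If its width were at most $Z/(16K_1)$, then (a) would bound its area by $\frac1{16}$. So it contains an arc of width exactly $Z/(16K_1)$, and (a) bounds the height of this arc.

\smallskip
Adjacent equators $x,x'$ cut the sphere into four regions, one of which has area at least $\frac14$. This region misses a side of $x$ and lies in a side of $x'$. By two applications of (b), if both sides of $x$ are flat then so are both sides of $x'$, with a controlled constant. So, after enlarging $K$ and $K_1$ in terms of $r$ alone, both sides of every equator within $r$ of $\beta_n$ are $K$-flat. The same holds for $\beta_{-n}$, with width and height exchanged.

Let $\mathcal S_n$ be the set of $h\in G$ which move both $\beta_n$ and $\beta_{-n}$ by at most $r$. Let $h\in\mathcal S_n$, and let $\Omega$ be a component of $S^2\setminus(\beta_n\cup\beta_{-n})$. Then $h\Omega$ misses a side of $h\beta_n$ and a side of $h\beta_{-n}$. By (a), an arc in $\Pi^{-1}(h\Omega)$ whose width and height are at most $Z/(2K)$ has both at most $K_1/Z$. For large $n$ we have $K_1/Z<Z/(2K)$. By continuity along the arc, the smaller bound then holds for every arc. Hence $h\Omega$ has diameter at most $2K_1/Z$.

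Each of $\Pi^{-1}(\beta_{\pm n})$ consists of parallel lines at least $1/(2Z)$ apart. So a generic segment of length $l$ is cut by $\beta_n\cup\beta_{-n}$ into at most $4Zl+3$ pieces. We conclude that, for large $n$,
\[
\mathrm{dist}(hp,hp')\leq8K_1\,\mathrm{dist}(p,p')+6K_1\zeta^{-n}\qquad(h\in\mathcal S_n,\ p,p'\in S^2).
\]
If every $\mathcal S_n$ were unbounded, we could choose $h_n\in\mathcal S_n$ with $|h_n|_{A_0}\to\infty$. This sequence is equicontinuous, so a subsequence converges uniformly. Along it, $h_nh_m^{-1}$ is $C^0$-close to the identity for all large $n,m$. Fixing $m$ contradicts Theorem~\ref{thm:EPP}.

So some $\mathcal S_n$ is bounded. By transitivity, $(\beta_n,\beta_{-n})$ is a translate of a pair $(\alpha,v\alpha)$. If $\|v\|\leq r/2$, the set in the statement would contain $\stab(\alpha)$, which is unbounded by Theorem~\ref{thm:lattice}.
\end{proof}

\subsection{The element $u$.}\label{sec:u}
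Take $g_0,g_1,g_2$ from Proposition~\ref{prop:uniform}. Let $\psi=\bar q$ be the quasimorphism for which all the signs are positive. For every choice of signs we have $|\bar q(g)|\leq\|g\|$. In particular, the orbits $\langle g_i\rangle\alpha$ are quasi-geodesics.

The products $(g_i^n\alpha|g_j^n\alpha)_\alpha$, for distinct $i,j\in\{0,1,2\}$ and $n\in\Z$, have an upper bound $E$. Otherwise (H1) would give $\|g_i^{-m}g_j^{m'}\|=O(1)$ for arbitrarily large $m,m'$ of the same sign. The quasimorphism with $e_i=-e_j$ rules this out.

Let $K$ and $L_0$ be given by (H2) for $E+\delta$, and let $r$ be given by Lemma~\ref{lem:polygon} for $K$. Only now choose $v$, by applying Lemma~\ref{lem:rigid} with the constant $2\max\{r,L_0\}$. Choose $n$ so large that $\|g_i^n\|\geq L_0$ and $\psi(vg_i^n)\geq1$ for $i=0,1,2$. By hyperbolicity, each of
\[
(v^{-1}\alpha\,|\,g_i^n\alpha)_\alpha,\qquad(v\alpha\,|\,g_i^{-n}\alpha)_\alpha
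\]
exceeds $E+\delta$ for at most one $i$. Pick an $i$ for which neither does, and put $u=vg_i^n$. Then $\psi(u)\geq1$. By (H2), a $u$-invariant broken geodesic $\gamma$ with corners $\ldots,\alpha,v\alpha,u\alpha,uv\alpha,\ldots$ is a $K$-quasi-geodesic.

Let $\ell$ be the length of one period of $\gamma$, put $r_1=r+\ell$, and define
\[
\mathcal K=\{c\in G:\ \|c\|\leq r_1,\text{ and both }c\alpha\text{ and }cv\alpha\text{ lie within $r$ of }\gamma\}.
\]

\begin{lemma}\label{lem:K}
There is $C_0$ such that $|c|_{A_0}\leq C_0$ for all $c\in\mathcal K$.
\end{lemma}

\begin{proof}
For $c\in\mathcal K$, choose vertices of $\gamma$ within $r$ of $c\alpha$ and $cv\alpha$. They lie in a fixed ball, so only finitely many pairs occur. If $c$ and $c'$ give the same pair, then $c^{-1}c'$ moves $\alpha$ and $v\alpha$ by at most $2r$. Its norm is therefore bounded, by the choice of $v$.
\end{proof}

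\subsection{Planar diagrams.}
We now prove the proposition for this $u$.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Put $n=|Pu^{-L}Fu^L|_A\leq n_0$. A \emph{diagram} is a finite connected graph embedded in a closed disk $\Delta$ and containing $\partial\Delta$. Its oriented edges are labelled by elements of $G$, opposite orientations having inverse labels. We require the following.
\begin{enumerate}
\item The boundary has $2L+2$ edges, labelled in order $P,u^{-1},\ldots,u^{-1},F,u,\ldots,u$, with $L$ copies of each of $u^{\pm1}$.
\item Every face except one, the \emph{main face}, is bounded by a single edge. We call these edges \emph{loops}. Their labels $c_i$ satisfy $\|c_i\|\leq2r_1$ and $\sum_i|c_i|_A\leq n$.
\item The product of the labels around the main face is the identity.
\end{enumerate}
The edges which are neither loops nor on $\partial\Delta$ are \emph{branches}. A branch labelled $g$ has \emph{length} $\|g\|$. Every branch has the main face on both sides. So the branches form a tree once $\partial\Delta$ is collapsed to a root.

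Diagrams exist. Since $A<\frac12$, each of the $n$ factors of $Pu^{-L}Fu^L$ fixes an equator. It therefore has the form $tct^{-1}$ with $\|c\|=0$. For each factor, attach at the initial vertex of the boundary a branch labelled $t$ which ends in a loop labelled $c$.

Choose a diagram of least total branch length and, among those, with fewest edges. No loop has trivial label, so there are at most $n$ loops. An interior vertex without a loop has valence at least three, since otherwise we could delete a branch or merge two. Hence there are at most $2n$ branches, and at most $n$ boundary vertices carry a branch or a loop.

A \emph{corner} is an occurrence of a vertex on the boundary of the main face. Multiplying the labels around this face assigns an element $h\in G$, and so a vertex $h\alpha$ of $X_{1/2}$, to each corner. Join consecutive vertices as follows. For a boundary edge labelled $u^{\pm1}$, use a translated period of $\gamma$. For any other edge use a geodesic, taking translates of the same geodesic for the two sides of a branch.

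A \emph{run} is a maximal sequence of boundary edges, consecutive along the main face, from the block labelled $u$ or from the block labelled $u^{-1}$. It traces a subpath of $h\gamma$ or of its reverse, where $h$ is the element at any of its corners. There are at most $n+2$ runs. Counting each run as one side, we obtain a closed path with at most $6n_0+4$ sides, all of them $K$-quasi-geodesics.

We may join corners with elements $h,h'$ by a \emph{chord} in the main face, labelled $h^{-1}h'$. Both resulting faces have trivial label. The label of a simple closed edge path is a product of conjugates of the labels of the faces it encloses, each occurring once. Therefore:
\begin{itemize}
\item[$(*)$] after adding a chord, the label of a simple closed edge path has $A$-fragmentation norm at most $\sum|c_i|_A$, where the sum is over the loops it encloses.
\end{itemize}

\medskip
\noindent\emph{Step 1: the branches have length bounded in terms of $n_0$, $\Lambda$ and $u$.}
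Suppose that a branch $e$ is very long. By Lemma~\ref{lem:polygon}, a long subpath of one of its sides is $r$-followed in reverse by another side. The sides coming from $P$, $F$ and the loops have length at most $\max\{\Lambda,2r_1\}$. So the other side comes from a branch or a run.

Let $x$ be a middle vertex of the subpath. It is more than $r_1$ from both ends of $e$. There is a vertex $y$ on the other side with $\rho(x,y)\leq r_1$, which we take to be a corner if that side is a run. As $G$ is transitive on $\E$, we can subdivide branches without changing the total length, so that $x$ and $y$ become corners. There are two cases.

Suppose first that $y$ is on the opposite side of $e$, within $r_1$ of $x$ as measured along $e$. Then the two corners at the subdivision point $x$ are mapped within $2r_1$ of each other. Join them by a chord. It encloses the part of the diagram beyond $x$. Erase that part and regard the chord as a new loop. By $(*)$ we obtain a diagram, and its total branch length is smaller.

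In every other case, the path in the tree from $x$ to $y$ begins with a piece $e'$ of $e$ longer than $r_1$. Add the chord from $x$ to $y$, which has length at most $r_1$. Now $e'$ lies on a cycle, so it separates the two halves of the main face. Deleting $e'$ merges them into one face with trivial label. Again we obtain a diagram of smaller total branch length.

Both cases contradict minimality.

\medskip
\noindent\emph{Step 2: a chord of bounded norm separates $F$ from $P$.}
Take $L$ large in terms of $n_0$, $\Lambda$ and $u$. Some run has at least $2L/(n_0+2)$ edges. By Lemma~\ref{lem:polygon}, a subpath of it containing many periods is $r$-followed in reverse by another side. By Step~1, that side is also a run.

Suppose that both runs are labelled $u$. Then there are corners $h,hu^m$ on the first, with $m$ large, and corners $h',h'u^{m'}$ on the second, with $m'\geq0$, such that
\[
c=(hu^m)^{-1}h'\quad\text{and}\quad c'=(h'u^{m'})^{-1}h
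\]
satisfy $\|c\|,\|c'\|\leq r_1$. Applying $\psi$ to $u^mcu^{m'}c'=1$ gives $m+m'\leq2r_1+12D$. This is false for large $L$. The same argument applies if both runs are labelled $u^{-1}$. So the runs lie in different blocks.

Choose a corner $h$ of the first run such that $h\alpha$ and $hv\alpha$ lie on the followed subpath. Choose a corner $h'$ of the second run with $\rho(h\alpha,h'\alpha)\leq r_1$. Then $c=h'^{-1}h$ lies in $\mathcal K$, so $|c|_A\leq C_0$ by Lemma~\ref{lem:K}.

\medskip
\noindent\emph{Step 3: conclusion.}
The chord between these two corners, together with the arc of $\partial\Delta$ through the edge $F$, is a simple closed path. Its label is $u^{-i}Fu^jc^{\pm1}$ for some $i,j\geq0$. By $(*)$ and conjugation invariance,
\[
|Fu^{j-i}|_A\leq n+C_0 .
\]
Thus $u^{j-i}$ is a product of at most $n+C_0+1$ maps that fix equators. Since $\psi(u)\geq1$, \eqref{eq:qm} gives $|j-i|\leq4D(n+C_0)$. Therefore
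\[
|F|_A\leq(n+C_0)\bigl(1+4D|u|_{A_0}\bigr).
\]
The constants here depend only on $A_0$.
\end{proof}

\section{The embedding theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Every separable metric space has a bi-Lipschitz embedding in the space $c_0$ of real null sequences with the sup norm, by Aharoni's theorem \cite{Ah}. So we may assume that $Y=c_0$.

\medskip
\noindent\emph{The map.}
For $n\geq0$, let $\chi_n\colon[0,\infty)\to[0,1]$ be constant on $[0,1]$, affine between consecutive powers of $2$, equal to $1$ at $2^n$, and equal to $0$ at $2^m$ for all other $m\geq0$. These functions sum to $1$, and at most two are non-zero at any point. The maps $p_n(x)=\chi_n(\|x\|_\infty)\,x$ are $5$-Lipschitz, are bounded in norm by $2^{n+1}$, and sum to the identity. Hence
\begin{equation}\label{eq:dyadic}
\tfrac14\|x-y\|_\infty\leq\max_n\|p_n(x)-p_n(y)\|_\infty\leq5\|x-y\|_\infty .
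\end{equation}

Take the maps of Proposition~\ref{prop:lattice}, reindexed as $f_{n,i}$ for $(n,i)\in\N^2$, and chosen so that $\sum_{n,i}2^{n+1}|f_{n,i}|_H\leq\eta/2$. Writing $[\,\cdot\,]$ for rounding towards zero, put
\[
F_n(x)=\prod_if_{n,i}^{\,[p_n(x)_i]}\in\stab(\alpha).
\]
The product is finite because $x\in c_0$.

Let $u$ and $C$ be given by Proposition~\ref{prop:split} for $A_0=B/2$. Inductively, let $L_n$ be the value of $L$ which it provides for
\[
n_0=2^{n+2}M,\qquad\Lambda=\Lambda_n=4\|u\|\sum_{m<n}L_m .
\]
Define $\Psi_{-1}(x)=\mathrm{id}$ and
\[
\Psi_n(x)=u^{-L_n}F_n(x)u^{L_n}\,\Psi_{n-1}(x).
\]
At most two of the $F_n(x)$ are non-trivial. So this sequence is eventually equal to some $\Psi(x)$, and we set $\Phi(x)=\Psi(x)\alpha$.

Each $F_n(x)$ is supported in the disk $\{z\leq B\}$, so $|\Psi(x)|_B\leq2$. Also $|\Psi(x)|_H\leq\eta/2$. This gives both bounds on the diameter of the image.

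\medskip
\noindent\emph{The upper bound.}
Fix $A<B$. The finitely many factors $f_{n,i}$ indexed by $J_A$ occur with bounded exponents. By bi-invariance, omitting them changes $\Phi$ by a bounded $d_A$-distance, so we omit them from now on. The exponent vector of $F_n(x)$ then differs from $p_n(x)$ by an amount bounded independently of $n$ and $x$.

Fix $x,y\in c_0$ and put $\nu_n=|F_n(y)^{-1}F_n(x)|_A$. At most four of these numbers are non-zero. By Proposition~\ref{prop:lattice} we have $\nu_n\leq2^{n+2}M$. Together with \eqref{eq:dyadic}, that proposition also gives a constant $C'$, independent of $x$ and $y$, with
\begin{equation}\label{eq:nu}
\|x-y\|_\infty/C'-C'\leq\max_n\nu_n\leq C'\|x-y\|_\infty+C' .
\end{equation}
By bi-invariance, $d_A(\Phi(x),\Phi(y))\leq\sum_n\nu_n\leq4\max_n\nu_n$.

\medskip
\noindent\emph{The lower bound.}
Since $d_A$ is non-increasing in $A$, we may assume that $A\geq A_0$. By \eqref{eq:quotient} there is $s\in\stab(\alpha)$ with $d_A(\Phi(x),\Phi(y))=|s\Psi(y)^{-1}\Psi(x)|_A$. Put
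\[
m_n=|s\,\Psi_n(y)^{-1}\Psi_n(x)|_A .
\]
The element in this formula is conjugate to
\[
P\,u^{-L_n}F_n(y)^{-1}F_n(x)\,u^{L_n},\qquad\text{where }P=\Psi_{n-1}(x)\,s\,\Psi_{n-1}(y)^{-1}.
\]
Here $\|P\|\leq\Lambda_n$ and $|P|_A=m_{n-1}$. In particular, $m_{n-1}\leq m_n+\nu_n$.

We also have $\nu_n\leq C(m_n+1)$. If $m_n\leq2^{n+2}M$ this is Proposition~\ref{prop:split}, and otherwise $\nu_n\leq2^{n+2}M<m_n$.

For large $n$ we have $m_n=d_A(\Phi(x),\Phi(y))$. As $n$ decreases, $m_n+1$ changes at most four times, and each time it is multiplied by at most $C+1$. Hence
\[
\max_n\nu_n\leq(C+1)^4\bigl(d_A(\Phi(x),\Phi(y))+1\bigr).
\]
Now \eqref{eq:nu} completes the proof.
\end{proof}

Theorem~\ref{thm:main} follows by taking $B=\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Put $\varepsilon=1-A$ and $t=1-B<\varepsilon$. Choose $k\geq3$ so large that $t\geq1/k$ and $\mu(t)<\varepsilon$. Let $M$ and $D$ now be the constants of Proposition~\ref{prop:uniform} for these parameters, and put $n=8D+2$. Apply that proposition with $\eta_j\leq A$ and $nM\sum_j\eta_j\leq\eta$.

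For a finite set $S\subset\N$, let $h_S=\prod_{j\in S}g_j^n$, with the indices in increasing order. All these maps are supported in the disk $\{z\leq B\}$. Changing one index at a time, we write $h_{S'}^{-1}h_S$ as a product of one conjugate of $g_j^n$ for each $j\in S\setminus S'$, and one conjugate of $g_j^{-n}$ for each $j\in S'\setminus S$. Hence
\[
d_B(h_S\alpha,h_{S'}\alpha)\leq1,\quad d_H(h_S\alpha,h_{S'}\alpha)\leq\eta,\quad d_A(h_S\alpha,h_{S'}\alpha)\leq nM|S\triangle S'| .
\]
Take $e_j=1$ for $j\in S$ and $e_j=-1$ otherwise. The corresponding quasimorphism satisfies
\[
\bar q(h_{S'}^{-1}h_S)\geq(n/2-4D)\,|S\triangle S'|=|S\triangle S'| .
\]
A disk of area at most $A$ lies in a disk of area exactly $A$, whose boundary is a vertex of $X_\varepsilon$. So every generator of $|\cdot|_A$ fixes a vertex, as does $\stab(\alpha)$. By \eqref{eq:quotient} and \eqref{eq:qm}, we obtain $|S\triangle S'|\leq4D\,d_A(h_S\alpha,h_{S'}\alpha)$.
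\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $A\geq\frac12$, use Theorem~\ref{thm:cube}. Otherwise apply Theorem~\ref{thm:threshold} to the Hamming cube, with $\min\{B,\frac12\}$ in place of $B$.
\end{proof}

The subgroup of Theorem~\ref{thm:lattice} is supported in a hemisphere. Its elements therefore have norm at most $1$ once $A\geq\frac12$, and our proof of universality gives nothing in that range.

\begin{question*}
For $\frac12\leq A<1$, does $c_0$ embed quasi-isometrically in $(\E,d_A)$?
\end{question*}

\end{document}
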